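\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}

\title{Contractible Open $n$-Manifolds $(n\geq4)$\\ Have the Double $n$-Space Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A manifold has the double $n$-space property if it is the union of two copies of $\R^n$ that meet in a copy of $\R^n$. We prove that for $n\geq4$ every contractible open $n$-manifold has this property, in each of the topological, PL and smooth categories. In particular, the interior of the Mazur manifold splits, and every exotic $\R^4$ is the union of two standard $\R^4$'s meeting in a standard $\R^4$. The compact analogue fails for PL 4-manifolds: a union of two PL 4-balls meeting in a PL 4-ball has a boundary with Casson invariant zero. No Mazur manifold is such a union.
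\end{abstract}

\section{Introduction to the Splitting Problem}

\subsection{Definitions, Motivation, and Main Results}

\begin{defn}
Let $M=A\cup B$ be an $n$-manifold and put $C=A\cap B$. This decomposition is an \emph{open splitting} if $A,B,C\approx\R^n$, and a \emph{closed splitting} if $A,B,C\approx\mathbb{B}^n$. We then call $M$ an \emph{open splitter} or a \emph{closed splitter}. An open splitting of a PL (smooth) manifold is \emph{PL} (\emph{smooth}) if $A$, $B$ and $C$ are PL homeomorphic (diffeomorphic) to the standard $\R^n$. A closed splitting is \emph{PL} if $A$, $B$ and $C$ are subpolyhedra and PL balls. It is \emph{separated} if $A-B$ and $B-A$ have disjoint closures.
\end{defn}

Every splitter is contractible, by the van Kampen and Mayer--Vietoris theorems. After Gabai \cite{Gab11} split the Whitehead 3-manifold, Sparks \cite{Spa14,Spa18} constructed uncountably many open splitters and infinitely many closed splitters in dimension 4. Our main theorem says that in the open case no special construction is needed.

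\begin{thm}\label{main}
For $n\geq4$, every contractible open $n$-manifold $M$ is an open splitter. If $M$ is PL or smooth, the splitting can be chosen PL or smooth.
\end{thm}

The range of dimensions is best possible, since there are contractible open 3-manifolds that do not split \cite{GRW}. Thus the double $n$-space property is equivalent to contractibility for open $n$-manifolds exactly when $n\neq3$. The smooth statement has content even when $M$ is homeomorphic to $\R^4$.

\begin{cor}
Every exotic $\R^4$ is the union of two open sets $A$ and $B$ such that $A$, $B$ and $A\cap B$ are diffeomorphic to the standard $\R^4$.
\end{cor}

Closed splittings behave differently. Let $\lambda$ denote the Casson invariant.

\begin{thm}\label{closed}
If a compact contractible 4-manifold $W$ has a closed splitting that is PL or separated, then $\lambda(\partial W)=0$. No Mazur manifold, whatever the framing of its 2-handle, has such a splitting.
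\end{thm}

This answers \cite[Question 2.1.2]{Spa14} in the PL category. The balls of a separated splitting may be wild. Theorem \ref{closed} does not, however, decide whether a Mazur manifold has a closed splitting that is neither PL nor separated.

Most of the work goes into Theorem \ref{main} for $n=4$. We build $A$ from balls and $B$ from neighborhoods of 2-polyhedra that collapse to graphs. This last property passes to subpolyhedra, which gives control of $A\cap B$. To kill loops in $A\cap B$ we would like a ball to engulf the spine of $B$. That is impossible in general, but it becomes possible after finger moves on the spine.

\subsection{Elementary Results}

It suffices to prove Theorem \ref{main} for PL manifolds. A contractible open topological $n$-manifold has a PL structure, by Quinn's theorem for $n=4$ \cite[\S8.2]{FQ} and by \cite{KS} for $n\geq5$. A smooth manifold has a smooth triangulation, and an open subset that is PL homeomorphic to $\R^n$ is diffeomorphic to $\R^n$ \cite{Mun}. So through Section 4 all manifolds, balls and homeomorphisms are PL. Our reference for PL topology is \cite{RS}. A \emph{graph} is a compact polyhedron of dimension at most 1.

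In this subsection $V$ is a connected $n$-manifold without boundary, with $n\geq4$.

\begin{thm}[Stallings \cite{Sta}]\label{engulf}
Let $U\subset V$ be open, and let $L$ be a closed subpolyhedron of $V$ of dimension at most $k\leq n-3$. If $(V,U)$ is $k$-connected and $L-U$ is compact, then some compactly supported homeomorphism $h$ of $V$ satisfies $L\subset h(U)$.
\end{thm}

\begin{lemma}\label{push}
Let $L\searrow L_0$ be compact polyhedra in $V$, and let $H$ be a compact polyhedron with $H\cap L\subset L_0$. For each open set $O\supset L_0$ there is a homeomorphism $g$ of $V$ that fixes $H\cup L_0$ pointwise and satisfies $g(L)\subset O$.
\end{lemma}

\begin{proof}
Triangulate $V$ so that $H$ is a subcomplex and the collapse is simplicial. Reverse the elementary collapses one at a time. To restore a simplex $\sigma$ with free face $\tau$, push the open set across $\sigma$ by a homeomorphism supported in the open star of $\tau$. This star misses $H$ and the simplices already covered. Let $g$ be the inverse of the composition.
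\end{proof}

\begin{defn}
A compact subset of $V$ is \emph{small} if it lies in the interior of an $n$-ball in $V$.
\end{defn}

\begin{lemma}\label{small}
\begin{enumerate}
\item[(a)] If $L\searrow L_0$ and $L_0$ is small, then $L$ is small. In particular, a regular neighborhood of a small polyhedron is small.
\item[(b)] Suppose $V$ is $k$-connected, where $1\leq k\leq n-3$. If $X$ is small and $L$ is a compact polyhedron of dimension at most $k$, then $X\cup L$ is small.
\item[(c)] If every compact subset of $V$ is small, then $V$ is PL homeomorphic to $\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{push}. For (b), take balls with $X\subset\intr D$ and $D\subset\intr D_1$. Both $V-D$ and $\intr D_1-D\approx S^{n-1}\times\R$ are $k$-connected. Apply Theorem \ref{engulf} to this pair and to $L-D$, and extend $h$ by the identity on $D$. Then $X\cup L\subset\intr h(D_1)$. In (c), $V$ is a union of balls, each in the interior of the next, and the PL annulus theorem applies.
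\end{proof}

\subsection{History and Related Work}

Glaser \cite{Gla} found the first nontrivial open splitters in all dimensions $n\geq3$. For $n\geq5$, Ancel and Guilbault proved that compact contractible manifolds are closed splitters and that Davis manifolds are open splitters; see \cite{AG} and the account in \cite{Spa14}. Coverings by open cells were studied by Luft \cite{Luf} and by Osborne and Stern \cite{OS}. The latter paper contains the closest precedent for Theorem \ref{main}: a contractible open $n$-manifold with $n\geq5$ is a union of two open cells whose intersection is \emph{contractible}. Section 4 uses the same kind of engulfing, and in addition makes the intersection simply connected at infinity.

In dimension 4, Sparks obtained his splittings by thickening a spine made of two collapsible pieces with collapsible intersection \cite[Proposition 3.1.9]{Spa14}. We borrow this thickening. Ancel and Sparks \cite{AS18,AS19} showed that the dunce hat and many similar complexes have no such decomposition. They left open whether the interior of the Mazur manifold splits, and whether any contractible open manifold of dimension at least 4 fails to split. Calcut and Du \cite{CD} distinguished the Mazur manifolds and Sparks's Jester manifolds from one another, and recorded the closed splitting problem for Mazur manifolds as open. Eli \cite{Eli} recently wrote certain exotic $\R^4$'s as unions of two copies of $S^1\times\R^3$, in connection with Problem 4.43(A) of Kirby's list.

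The use of finger moves inside an infinite construction goes back to Casson \cite{Cas}. Theorem \ref{closed} rests on a sum formula of Lescop \cite{Les}.

\section{Thin Spines}

\subsection{Thickenings}

Let $T$ be a triangulation of a manifold $M$ without boundary. Let $T'$ be its barycentric subdivision and $T''$ a derived subdivision of $T'$. For a subcomplex $P$ of $T$, let $N(P)$ be the union of the stars in $T''$ of the vertices of $T'$ that lie in $P$. This is a regular neighborhood of $P$.

\begin{defn}
A \emph{thickening} of a pair $(P,E)$ of compact polyhedra in $M$ is the pair $(N(P),N(E))$, formed in a triangulation $T$ having $P$ and $E$ as subcomplexes.
\end{defn}

\begin{lemma}\label{thick}
Let $(X,Y)$ be a thickening of $(P,E)$.
\begin{enumerate}
\item[(a)] $X\cap Y=N(P\cap E)$ and $X\cup Y=N(P\cup E)$.
\item[(b)] $X-Y$ and $Y-X$ have disjoint closures.
\item[(c)] Given open sets $O_1\supset P$ and $O_2\supset E$, there is a homeomorphism $s$ of $M$ that carries each simplex of $T$ onto itself and satisfies $s(X)\subset O_1$ and $s(Y)\subset O_2$.
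\end{enumerate}
\end{lemma}

\begin{proof}
The vertices of a simplex $\rho$ of $T'$ are the barycenters of a chain in $T$. Let $\sigma(\rho)$ be the smallest simplex of that chain. The open simplex of $T''$ containing a point $x$ corresponds to a chain $\rho_0<\dots<\rho_m$ in $T'$, and $x\in N(P)$ if and only if $\sigma(\rho_0)\subset P$. This gives (a).

The set $X-Y$ lies in the stars of the vertices of $T'$ in $P-E$, and $Y-X$ lies in the stars of those in $E-P$. No edge of $T'$ joins a vertex of the first kind to one of the second, so these stars are disjoint. This gives (b).

For (c), form another derived subdivision of $T'$ by placing the new vertex of each $\rho$ very near the barycenter of $\sigma(\rho)$. Let $s$ be the simplicial isomorphism from $T''$ to this subdivision. For $x$ as above, every $\sigma(\rho_i)$ is a face of $\sigma(\rho_0)$, so $s(x)$ is near $\sigma(\rho_0)$. Thus $s(X)$ is near $P$ and $s(Y)$ is near $E$.
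\end{proof}

\subsection{Thin Polyhedra}

\begin{defn}
A compact polyhedron of dimension at most 2 is \emph{thin} if it collapses to a graph. A \emph{block} is a nonempty compact polyhedron which, in some (hence any) triangulation, is a union of triangles with no edge lying in exactly one triangle.
\end{defn}

Let $L$ be a block in a 2-polyhedron $E$, and let $\Omega$ be an open subset of $E$ that is a connected surface without boundary. Then $L$ either contains $\Omega$ or misses it. Indeed, once $L$ is a subcomplex, an edge meeting $\Omega$ lies in exactly two triangles, and $L$ contains both or neither. In particular, $L$ is a union of triangles in every triangulation of $E$.

\begin{lemma}\label{thin}
A compact polyhedron $E$ of dimension at most 2 is thin if and only if it contains no block. If $E$ is thin, then so are:
\begin{enumerate}
\item[(a)] every compact subpolyhedron of $E$;
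\item[(b)] the image of $E$ under a PL map that is injective off a finite set;
\item[(c)] every polyhedron $E^\circ\cup R$, where $E^\circ$ is obtained from $E$ by deleting the interiors of disjoint discs $\delta_1,\dots,\delta_m$ lying in open triangles, $R$ is thin, and $R\cap E^\circ\subset\bigcup\partial\delta_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
No collapse can remove a triangle of a block. Conversely, remove triangles through free edges for as long as possible. If any triangles remain, they form a block. This proves the criterion, and (a) follows. In (b), make the map simplicial. It is then bijective on edges and on triangles, so a block in the image comes from a block in $E$.

For (c), suppose $L$ is a block in $E^\circ\cup R$. Let $\Omega_i$ be a narrow open annulus just outside $\delta_i$. Each $\Omega_i$ lies in $L$ or misses $L$. Take the triangles of $L$ that lie in $E^\circ$, together with those discs $\delta_i$ for which $\Omega_i\subset L$. Their union lies in $E$ and has no free edge, so it is empty. Hence $L\subset R$, which is impossible.
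\end{proof}

\section{Open Splittings in Dimension 4}

Throughout this section $M$ is a contractible open 4-manifold.

\subsection{Good Pairs}

\begin{defn}
A \emph{good pair} in $M$ is a thickening $(X,Y)$ of a pair $(P,E)$, where $P$ is a 4-ball, $E$ is thin, and $P\cap E\neq\emptyset$. A good pair $(X',Y')$ \emph{extends} $(X,Y)$ if $X\subset\intr X'$ and $Y\subset\intr Y'$.
\end{defn}

Homeomorphisms of $M$ carry good pairs to good pairs. In a good pair, $X$ is a ball, and both $Y$ and $X\cap Y$ collapse to graphs. For $X\cap Y$ this follows from Lemmas \ref{thick}(a) and \ref{thin}(a).

We will obtain the splitting by applying the next two propositions alternately. Their proofs occupy Sections 3.2 and 3.3.

\begin{prop}\label{cover}
For each compact set $K\subset M$, every good pair has an extension $(X',Y')$ with $K\subset X'\cup Y'$.
\end{prop}

\begin{prop}\label{kill}
Every good pair $(X,Y)$ has an extension $(X',Y')$ for which the inclusions $Y\to Y'$ and $X\cap Y\to X'\cap Y'$ are null-homotopic.
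\end{prop}

\subsection{Covering a Compact Set}

\begin{lemma}\label{handles}
Let $P\subset M$ be a 4-ball and let $K\subset M$ be compact. Then $K$ lies in the interior of a compact submanifold $K'=H\cup h_1\cup\dots\cup h_r$, where $H$ is a small 4-dimensional submanifold with $P\subset\intr H$, and the $h_j$ are disjoint 2-handles attached to $H$.
\end{lemma}

\begin{proof}
Choose a triangulation $T$ with $P$ as a subcomplex. Since $M$ has one end, we may enlarge $K$ so that $P\subset K$ and $M-K$ is connected. Let $L$ be the union of $P$ and the 2-skeleton of $T$. Let $\Gamma$ be the subcomplex of $T'$ spanned by the barycenters of the 3- and 4-simplices not in $P$. It has dimension 1.

The manifold $M-P$ is simply connected, so $(M-P,M-K)$ is 1-connected. Theorem \ref{engulf} gives a homeomorphism $\psi$ of $M$, fixed on $P$, with $\Gamma\subset\psi(M-K)$. Thus $\psi(K)$ misses $\Gamma$.

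Every simplex of $T'$ is the join of a face in $L$ and a face in $\Gamma$. Choosing the new vertices of $T''$ close to $\Gamma$, we obtain $\psi(K)\subset\intr N(L)$. By compactness, $\psi(K)\subset\intr N(P\cup Q)$ for some finite subcomplex $Q$ of the 2-skeleton.

Now $N(P\cup Q)$ is obtained from $N(P\cup Q^{(1)})$ by attaching one 2-handle for each triangle of $Q$ not in $P$. The set $N(P\cup Q^{(1)})$ is small by Lemma \ref{small}(a) and (b). Apply $\psi^{-1}$ to this handle decomposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
Let $(X,Y)$ be the thickening of $(P,E)$ in a triangulation $T$. Enlarge $K$ to a finite subcomplex of $T$ containing $X\cup Y$, and apply Lemma \ref{handles}. Write $h_j=D^2\times D^2$, attached along $\partial D^2\times D^2$.

Move the handle decomposition by an isotopy supported in $\intr K'-P$, so that the cocores $\{0\}\times D^2$ miss the 1-skeleton of $E$ and meet its triangles transversely. After shrinking each handle toward its cocore and reparametrizing, we may assume that
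\[
E\cap h_j=D^2\times S_j,
\]
where $S_j\subset\intr D^2$ is finite and each of these discs lies in an open triangle of $E$. The shrinking only adds collars to $H$, so $H$ is still small.

Choose an arc $t_j\subset\intr D^2$ containing $S_j$, and an endpoint $q_j$ of $t_j$. Put
\[
R_j=(\partial D^2\times t_j)\cup(D^2\times\{q_j\}),
\]
\[
E^+=(E\cap H)\cup\bigcup_j(D^2\times t_j),\qquad E'=(E\cap H)\cup\bigcup_jR_j.
\]
The $R_j$ are disjoint discs, so $E'$ is thin by Lemma \ref{thin}(c). Clearly $E\subset E^+$ and $H\cap E^+\subset E'$. Collapsing each 3-ball $D^2\times t_j$ from its remaining face shows that $E^+\searrow E'$. Since $D^2\searrow t_j$, we also have $K'\searrow H\cup E^+$.

Choose a ball $P'$ with $H\subset\intr P'$, and let $(X_1,Y_1)$ be a thickening of $(P',E')$. It is a good pair. By Lemma \ref{push}, there is a homeomorphism $g_1$ fixing $H$ with $g_1(E^+)\subset\intr Y_1$. The open set
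\[
O=g_1^{-1}(\intr X_1\cup\intr Y_1)
\]
contains $H\cup E^+$. By the same lemma, there is a homeomorphism $g_2$ fixing $H\cup E^+$ with $g_2(K')\subset O$. The composition $g=g_1g_2$ satisfies
\[
g(P)\subset\intr X_1,\qquad g(E)\subset\intr Y_1,\qquad g(K)\subset X_1\cup Y_1.
\]
Finally, Lemma \ref{thick}(c) gives a homeomorphism $s$ with $gs(X)\subset\intr X_1$ and $gs(Y)\subset\intr Y_1$. As $K$ is a subcomplex of $T$, we have $s(K)=K$. The preimage of $(X_1,Y_1)$ under $gs$ is the required extension.
\end{proof}

\subsection{Finger Moves}

Let $F$ be a surface in a 4-manifold $V$, immersed locally flatly with transverse double points. A \emph{finger move} pushes a disc of $F$ along an arc in $\intr V$ and across another sheet of $F$, creating two double points \cite[Chapter 1]{FQ}. Up to ambient isotopy, the move can be performed in any neighborhood of the union of $F$ and the arc.

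We will use the usual local model. The finger sweeps out a 3-ball
\[
J=[0,3]\times[0,2]\times[0,2],
\]
which contains the Whitney disc $\Delta=[1,2]\times\{1\}\times[0,1]$. The surface meets $J$ in the top face $\delta$ of $J$ and in the arc $a$ formed by the top and the two vertical sides of $\Delta$. The move replaces $\delta$ by $\delta'=\cl(\partial J-\delta)$. Note that $\Delta\cap\delta'$ is the bottom side $a'$ of $\Delta$, and that collapsing vertically gives $J\searrow\delta'\cup\Delta$.

\begin{thm}[\cite{Hir}, {\cite[Chapter 1]{FQ}}]\label{homotopy}
Let $F$ be a compact orientable surface without closed components, properly and locally flatly embedded in $V$. Let $F_0$ be the image of a generic immersion of $F$ that agrees with the inclusion near $\partial F$ and is homotopic to it rel $\partial F$. After local kinks are added to $F_0$, there are finger moves on $F$ and finger moves on $F_0$, each along finitely many disjoint arcs, whose results are ambient isotopic rel $\partial V$.
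\end{thm}

\begin{note}
This is the standard normal form for a homotopy of surfaces. The kinks match the normal Euler numbers on each component, and the two immersions are then regularly homotopic by \cite{Hir}. A generic regular homotopy consists of isotopies, finger moves, and inverses of finger moves. Since arcs in a 4-manifold can be made disjoint, all the finger moves can be done first; see also \cite[Proposition 4.3 and Remark 4.4]{Gab20} and \cite{BPT}. The smooth statement gives the PL one, because the pair $(V,F)$ can be smoothed \cite{Wal} and the resulting smooth configuration can be triangulated.
\end{note}

The next lemma takes the place of the engulfing theorem for 2-polyhedra.

\begin{lemma}\label{fingers}
Let $D\subset M$ be a 4-ball. Let $F$ be a compact orientable surface without closed components, properly and locally flatly embedded in $V=M-\intr D$. There are finger moves on $F$, along finitely many disjoint arcs in $\intr V$, whose result $F'$ has the property that $D\cup F'$ is small.
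\end{lemma}

\begin{proof}
Since $\partial D$ is simply connected, there is a generic immersion of $F$ in a collar of $\partial D$ in $V$ that agrees with the inclusion near $\partial F$. Call its image $F_0$. Since $V$ is 2-connected, the immersion is homotopic to the inclusion rel $\partial F$. Apply Theorem \ref{homotopy}, adding the kinks inside the collar, and let $F'$ and $F_0'$ be the results of the finger moves.

The set $D\cup F_0$ is small. By Lemma \ref{small}(b), it remains small when we add the arcs that guide the finger moves on $F_0$. So those moves can be performed inside a ball containing $D\cup F_0$, and $D\cup F_0'$ is small. An ambient isotopy fixed on $D$ carries $F_0'$ to $F'$. Hence $D\cup F'$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kill}]
Let $(X,Y)$ be a thickening of $(P,E)$.

\medskip\noindent\textbf{Step 1. Contracting $E$ in a thin polyhedron.}
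Choose a graph $G$ with $E\searrow G$, and form $\widehat E$ by attaching to $E$ an abstract cone on $G$. Then $\widehat E$ is collapsible and has dimension at most 2. As $M$ is contractible, the inclusion of $E$ extends to a PL map $\widehat E\to M$. By general position rel $E$, we may take this map to be injective off a finite set. Its image $E_1$ is thin by Lemma \ref{thin}(b). The inclusion $E\to E_1$ factors through $\widehat E$, so it is null-homotopic.

\medskip\noindent\textbf{Step 2. Moving the spine.}
Triangulate $M$ with $E_1$ as a subcomplex, so that the open triangles of $E_1$ are locally flat. By Lemma \ref{small}(b), some ball $D$ contains $P$ and the 1-skeleton of $E_1$ in its interior. Replacing $D$ by a derived neighborhood, we may assume that $\partial D$ is transverse to $E_1$. Then $F=E_1-\intr D$ is a planar surface, possibly disconnected or empty, that satisfies the hypotheses of Lemma \ref{fingers}.

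Let $F'$ be given by that lemma, and choose a ball $P'$ with $D\cup F'\subset\intr P'$. Let $J_i,\delta_i,\delta_i',a_i,a_i',\Delta_i$ be the local data of the finger moves. The $J_i$ are disjoint and miss $D$. Put
\[
E^+=E_1\cup\bigcup_iJ_i,\qquad E'=(E_1\cap D)\cup F'\cup\bigcup_i\Delta_i.
\]
Then $E^+\searrow E'$ and $D\cap E^+\subset E'$.

We claim that $E'$ is thin. Let $\beta_i$ be a narrow disc neighborhood of $a_i$ in $F$. We obtain $E'$ from $E_1$ by replacing the discs $\delta_i$ and $\beta_i$ with the polyhedra $\delta_i'\cup\beta_i\cup\Delta_i$. Since $\delta_i'\searrow a_i'$ and $\beta_i\searrow a_i$, each of these polyhedra collapses to the disc $\Delta_i$. So Lemma \ref{thin}(c) proves the claim.

Define $f:E_1\to E'$ to be the identity off the discs $\delta_i$ and to carry each $\delta_i$ homeomorphically onto $\delta_i'$ rel boundary. Its image is $(E_1\cap D)\cup F'$, which lies in $P'\cap E'$. Also, $f$ is the identity on $P\cap E$. So the inclusion $P\cap E\to P'\cap E'$ is the composition
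\[
P\cap E\longrightarrow E\longrightarrow E_1\stackrel{f}{\longrightarrow}P'\cap E',
\]
and it is null-homotopic by Step 1.

\medskip\noindent\textbf{Step 3. Thickening.}
Let $(X_1,Y_1)$ be a thickening of $(P',E')$. It is a good pair. Lemma \ref{push} gives a homeomorphism $g$ fixing $D$ with $g(E^+)\subset\intr Y_1$. Lemma \ref{thick}(c) gives $s$ with $s(X)\subset\intr D$ and $s(Y)\subset g^{-1}(\intr Y_1)$. Hence $\phi=gs$ satisfies $\phi(X)\subset\intr X_1$ and $\phi(Y)\subset\intr Y_1$.

The set $Y$ deformation retracts to $E$, and $s(E)=E$. So $\phi|E$ factors through the inclusion $E\to E_1$ followed by $g:E_1\to Y_1$. Therefore $\phi:Y\to Y_1$ is null-homotopic.

Likewise, $X\cap Y$ deformation retracts to $P\cap E$. On $P\cap E$, the map $\phi$ is a self-map followed by the inclusion into $P'\cap E'$. By Step 2, $\phi:X\cap Y\to X_1\cap Y_1$ is null-homotopic. The preimage of $(X_1,Y_1)$ under $\phi$ is the required extension.
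\end{proof}

\subsection{Contractible Open 4-Manifolds Split}

\begin{proof}[Proof of Theorem \ref{main} for $n=4$]
Let $K_1\subset K_2\subset\cdots$ be compact sets whose union is $M$. Let $(X_0,Y_0)$ be a thickening of a ball and one of its points. Applying Propositions \ref{cover} and \ref{kill} in turn, we obtain good pairs $(X_i,Y_i)$, each extending the one before. They satisfy $K_i\subset X_i\cup Y_i$, and the inclusions
\[
Y_i\to Y_{i+1},\qquad X_i\cap Y_i\to X_{i+1}\cap Y_{i+1}
\]
are null-homotopic. Put $A=\bigcup X_i$ and $B=\bigcup Y_i$. These are open sets that cover $M$, and
\[
C=A\cap B=\bigcup_i(X_i\cap Y_i).
\]

Each $X_i$ is a ball, so $A$ is PL homeomorphic to $\R^4$ by Lemma \ref{small}(c).

Every compact subset of $C$ lies in some $X_i\cap Y_i$, and so contracts in $C$. Thus $C$ is connected and simply connected. We may therefore apply Lemma \ref{small} with $V=C$. By (b), every graph in $C$ is small in $C$. Each $X_i\cap Y_i$ collapses to a graph, so by (a) it is small in $C$. By (c), $C$ is PL homeomorphic to $\R^4$. The same argument, with $Y_i$ in place of $X_i\cap Y_i$, applies to $B$.
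\end{proof}

\section{Open Splittings in High Dimensions}

In this section $M$ is a contractible open $n$-manifold with $n\geq5$. Now 2-polyhedra can be engulfed directly, and we use the following characterization of $\R^n$.

\subsection{A Theorem of Stallings and Siebenmann}

\begin{thm}[\cite{Sta,Sie}]\label{euclid}
Let $C$ be a contractible open PL $n$-manifold with $n\geq5$. Suppose that each compact $Z\subset C$ lies in a compact $Z'\subset C$ such that every loop in $C-Z'$ contracts in $C-Z$. Then $C$ is PL homeomorphic to $\R^n$.
\end{thm}

\subsection{The Splitting}

The first lemma is Stallings's stretching argument \cite{Sta}.

\begin{lemma}\label{stretch}
Given balls $X,Y\subset M$ and a compact set $K$, there are balls $X',Y'$ with $X\subset\intr X'$, $Y\subset\intr Y'$ and $K\subset X'\cup Y'$.
\end{lemma}

\begin{proof}
Choose a triangulation $T$ with $X$ as a subcomplex, and a finite subcomplex $L\supset X\cup K$. Let $L_*\subset T'$ be spanned by the barycenters of the simplices of $L$ of dimension at least 3. Both $L^{(2)}$ and $L_*$ have dimension at most $n-3$. By Lemma \ref{small}(b), there are balls with $X\cup L^{(2)}\subset\intr X_1$ and $Y\cup L_*\subset\intr Y'$.

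Let $\varphi:M\to[0,1]$ be the simplicial map on $T'$ that sends barycenters of simplices of dimension at most 2 to $0$ and all other barycenters to $1$. For small $\epsilon>0$,
\[
L\cap\varphi^{-1}[0,\epsilon]\subset X_1,\qquad L\cap\varphi^{-1}[1-\epsilon,1]\subset Y'.
\]
Derive $T'$ at the level $\epsilon$ and at the level $1-\epsilon$. The isomorphism $\theta$ between these subdivisions preserves each simplex of $T$ and carries $\varphi^{-1}[0,\epsilon]$ onto $\varphi^{-1}[0,1-\epsilon]$. Take $X'=\theta(X_1)$. Then $X=\theta(X)\subset\intr X'$ and $L\subset X'\cup Y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n\geq5$]
Fix a triangulation of $M$, and let $\tau_1,\tau_2,\dots$ list the triangles of all its iterated barycentric subdivisions. By Lemmas \ref{stretch} and \ref{small}(b), there are balls $X_i\subset\intr X_{i+1}$ and $Y_i\subset\intr Y_{i+1}$ such that $\tau_i\subset X_i\cap Y_i$ and the sets $X_i\cup Y_i$ exhaust $M$. Then $A=\bigcup X_i$ and $B=\bigcup Y_i$ are PL copies of $\R^n$ that cover $M$. Put $C=A\cap B$.

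\medskip\noindent\textbf{Claim.} \emph{If $\Omega\subset M$ is open, a loop in $\Omega\cap C$ that contracts in $\Omega$ also contracts in $\Omega\cap C$.}

\medskip
The loop is homotopic in $\Omega\cap C$ to an edge loop of one of the subdivisions. Apply simplicial approximation, in a sufficiently fine subdivision, to a null-homotopy of this edge loop in $\Omega$. The result lies in $\Omega$ and in a union of triangles $\tau_i$, hence in $\Omega\cap C$. This proves the claim.

By the Mayer--Vietoris sequence, $C$ is acyclic. By the claim with $\Omega=M$, it is simply connected. So $C$ is contractible.

Let $Z\subset C$ be compact, and choose $i$ with $Z\subset X_i\cap Y_i$. Let $U$ be the unique unbounded component of $M-(X_i\cup Y_i)$. Choose $j>i$ with $M-U\subset X_j\cup Y_j$, and put $Z'=X_j\cap Y_j$.

A loop in $C-Z'$ lies in $(M-X_j)\cup(M-Y_j)$. Either it lies in one of these two sets, or it can be divided into paths that lie in them alternately. In the second case the division points lie in $U$, and we join them to a common point by paths in $U$. In both cases the loop is homotopic in $\Omega=M-(X_i\cap Y_i)$ to a product of loops, each lying in $M-X_i$ or in $M-Y_i$. These two sets are simply connected, so the loop contracts in $\Omega$. By the claim, it contracts in $\Omega\cap C\subset C-Z$. Theorem \ref{euclid} now shows that $C$ is PL homeomorphic to $\R^n$.
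\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Closed Splittings and the Mazur Manifolds}

In this section 4-manifolds and balls are topological unless we say otherwise. All 3-manifolds are oriented, and cohomology is \v{C}ech cohomology.

\subsection{A Theorem of Lescop}

A \emph{rational homology handlebody} is a compact 3-manifold with connected boundary and the rational homology of a handlebody. By Alexander duality, every compact 3-dimensional submanifold of a homology sphere that is connected and has connected boundary is one. The \emph{Lagrangian} of such a manifold $H$ is the kernel of $H_1(\partial H;\mathbb{Q})\to H_1(H;\mathbb{Q})$.

\begin{thm}[Lescop \cite{Les}]\label{lescop}
Let $H,H',J,J'$ be rational homology handlebodies with $\partial H=\partial H'=-\partial J=-\partial J'$. Suppose that $H$ and $H'$ have the same Lagrangian, that $J$ and $J'$ have the same Lagrangian, and that $H\cup J$ is a rational homology sphere. Then the Casson--Walker invariant gives an expression
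\[
\lambda(H\cup J)-\lambda(H'\cup J)-\lambda(H\cup J')+\lambda(H'\cup J')
\]
that is a bilinear pairing of the rational triple cup product forms of $H\cup-H'$ and $J\cup-J'$. In particular, it is zero if one of these forms is zero.
\end{thm}

\begin{defn}
Let $P$ be a compact 3-manifold without closed components. A \emph{substitute} for $P$ is a compact 3-manifold $P'$ with $\partial P'=\partial P$, such that $P$ and $P'$ lie in a compact metric space $V$ with
\[
H^*(V,P;\mathbb{Z})=H^*(V,P';\mathbb{Z})=0.
\]
Here the two inclusions are required to agree on the common boundary. If $P$ lies in a 3-manifold $\Sigma$, we write $\Sigma_P=(\Sigma-\intr P)\cup P'$.
\end{defn}

Each component of $V$ contains exactly one component of $P$ and one of $P'$. So a substitution can be made one component at a time. If a compact 3-manifold $R$ is glued to $P$ along boundary components, then by excision $P\cup R$ and $P'\cup R$ both have the cohomology of $V\cup R$. Hence substitutes can be enlarged by such gluings, and $\Sigma_P$ is a homology sphere whenever $\Sigma$ is.

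\begin{lemma}\label{square}
Let $P$ and $Q$ be disjoint submanifolds of an integral homology 3-sphere $\Sigma$, with substitutes $P'$ and $Q'$. Let $\Sigma_{PQ}$ be the result of both substitutions. Then
\[
\lambda(\Sigma)-\lambda(\Sigma_P)-\lambda(\Sigma_Q)+\lambda(\Sigma_{PQ})=0.
\]
\end{lemma}

\begin{proof}
Order the components $P_i$ of $P$ and $Q_j$ of $Q$. The left side is the sum, over all $i$ and $j$, of the same expression for $P_i$ and $Q_j$ in the homology sphere where the earlier components have already been replaced. So we may assume that $P$ and $Q$ are connected.

Let $J$ be the closure of the component of $\Sigma-P$ that contains $Q$, and let $H=\cl(\Sigma-J)$. Every component of $\partial P$ separates $\Sigma$, so $F=\partial H$ is connected. Replacing $P$ in $H$ and $Q$ in $J$ gives substitutes $H'$ and $J'$. All four pieces lie in homology spheres, so they are rational homology handlebodies.

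We now use rational coefficients. Let $V$ be the compact space that exhibits $H'$ as a substitute for $H$. The groups $H^1(H)$, $H^1(V)$ and $H^1(H')$ have the same image in $H^1(F)$. So $H$ and $H'$ have the same Lagrangian, and similarly so do $J$ and $J'$.

Put $Z=H\cup_F-H'$, and consider the natural map $Z\to V$. Since $F$ is connected and $H^1(H')\to H^1(F)$ is injective, the Mayer--Vietoris sequence shows that $H^1(Z)\to H^1(H)$ is injective. The composition
\[
H^1(V)\to H^1(Z)\to H^1(H)
\]
is an isomorphism. Hence every class in $H^1(Z)$ comes from $V$. But $H^3(V)\cong H^3(H)=0$, so all triple cup products on $Z$ vanish. Theorem \ref{lescop} gives the result.
\end{proof}

\subsection{The Obstruction}

\begin{prop}\label{obstruction}
If a compact 4-manifold $W$ has a separated closed splitting, then $\lambda(\partial W)=0$.
\end{prop}

\begin{proof}
Write $W=A\cup B$ and $C=A\cap B$. Orient $A$, $B$ and $C$ compatibly with $W$. The compact sets $A_0=\cl(A-C)$ and $B_0=\cl(B-C)$ are disjoint. If either is empty then $W$ is a ball, so assume that neither is.

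By invariance of domain, $\intr C$ is open in $W$. So $A_0\cap C$ and $B_0\cap C$ are disjoint nonempty compact subsets of the 3-sphere $\Sigma=\partial C$. Choose disjoint compact 3-dimensional PL submanifolds $P,Q\subset\Sigma$ that contain these two sets, respectively, in their interiors. Put
\[
V=P\cup A_0,\qquad P'=V\cap\partial A.
\]

The set $A-A_0=C-A_0$ is open in both $A$ and $C$. Therefore $\partial A-A_0=\Sigma-A_0$. It follows that $P'$ is a compact 3-manifold with $\partial P'=\partial P$, and that $\partial A=(\Sigma-\intr P)\cup P'$.

We check that $P'$ is a substitute for $P$. Since $V-P=A-C$, excision gives
\[
H^*(V,P)\cong H^*(A,C)=0.
\]
Since $V-P'=\intr A-\intr C$, we also have
\[
H^*(V,P')\cong H_c^*(\intr A-\intr C).
\]
This group is zero, because the inclusion of one open 4-ball in another induces an isomorphism on cohomology with compact supports.

Thus $\partial A=\Sigma_P$. In the same way we obtain a substitute $Q'$ for $Q$ with $\partial B=\Sigma_Q$. The open sets $W-B_0=A-B_0$ and $W-A_0=B-A_0$ cover $W$, so
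\[
\partial W=P'\cup\bigl(\Sigma-\intr(P\cup Q)\bigr)\cup Q'=\Sigma_{PQ}.
\]
By Lemma \ref{square}, $\lambda(\partial W)=\lambda(\partial A)+\lambda(\partial B)-\lambda(\partial C)=0$.
\end{proof}

\begin{cor}\label{spine}
Suppose a compact PL 4-manifold $W$ collapses to $A\cup B$, where $A$, $B$ and $A\cap B$ are collapsible polyhedra. Then $\lambda(\partial W)=0$. In particular, this holds if $W$ has a PL closed splitting.
\end{cor}

\begin{proof}
Attach an open collar to $W$ and let $(X,Y)$ be a thickening of $(A,B)$. By Lemma \ref{thick}(a), the sets $X$, $Y$ and $X\cap Y$ are balls, and $X\cup Y\approx W$. By Lemma \ref{thick}(b), this splitting is separated. For the last statement, note that PL balls are collapsible.
\end{proof}

\subsection{The Mazur Manifolds}

For $k\in\mathbb{Z}$, let $M_k$ be obtained from $S^1\times\mathbb{B}^3$ by attaching a 2-handle along Mazur's curve with framing $k$, in the conventions of \cite{CD}. Mazur's original manifold is $M_{-3}$.

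\begin{prop}\label{mazur}
For every $k$, $|\lambda(\partial M_k)|=2$.
\end{prop}

\begin{proof}
Each $\partial M_k$ is a Dehn filling of the exterior of Mazur's curve in $S^1\times S^2$, along a slope that meets the meridian once. So $\partial M_k$ is obtained from $\partial M_{-3}$ by a $1/m$ surgery on a knot whose 0-surgery is $S^1\times S^2$. This knot has trivial Alexander polynomial. By Casson's surgery formula \cite{AM}, $\lambda(\partial M_k)$ does not depend on $k$.

Up to orientation, $\partial M_{-3}$ is the Brieskorn sphere $\Sigma(2,5,7)$; see \cite{AK}, and \cite[\S2]{CD} for the comparison of notation. The Casson invariant of a Brieskorn sphere is one eighth of the signature of its Milnor fiber \cite{FS}. Of the 24 numbers
\[
\frac12+\frac i5+\frac j7\qquad(1\leq i\leq4,\ 1\leq j\leq6),
\]
exactly 20 lie between 1 and 2. By Brieskorn's formula the signature is $4-20=-16$. So $\lambda(\Sigma(2,5,7))=-2$.
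\end{proof}

Proposition \ref{obstruction}, Corollary \ref{spine} and Proposition \ref{mazur} together prove Theorem \ref{closed}. Combining them with Theorem \ref{main} gives the following.

\begin{cor}
The interior of each Mazur manifold $M_k$ has a smooth open splitting. However, $M_k$ has no PL closed splitting, and no spine of $M_k$ is a union of two collapsible polyhedra with collapsible intersection.
\end{cor}

The last assertion was known for the dunce hat spine \cite{AS18}. We close with two questions that the methods above do not answer.

\begin{ques}
Does a Mazur manifold have a closed splitting in which the closures of $A-B$ and $B-A$ meet?
\end{ques}

\begin{ques}
Does every compact contractible 4-manifold $W$ with $\lambda(\partial W)=0$ have a separated closed splitting?
\end{ques}

\end{document}
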